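\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Kp}{\overline{K}}

\title{Asymptotically abelian $\Z^N$-actions on Kirchberg algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\nu(n)$ be the least exponent in the prime factorization of $n$.
We show that the Cuntz algebra $\cO_{n+1}$ has
an asymptotically abelian $\Z^N$-action if $N<\nu(n)$,
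and has none if $N\geq2\nu(n)$.
We also determine which unital UCT Kirchberg algebras
with finitely generated $K$-theory have such actions for every $N$.
\end{abstract}

\section{Introduction}

An action $\alpha$ of $\Z^N$ on a $C^*$-algebra is asymptotically abelian
if any two elements $\alpha_g(a)$ and $b$ commute in the limit $g\to\infty$.
This condition goes back to \cite{DKR,Ru},
where it describes the translations of an $N$-dimensional quantum system.
The shift on an infinite tensor product is the basic example.
In this paper we show that
the $K$-theory of the algebra puts a bound on the dimension $N$,
and that the largest possible dimension can be finite and arbitrarily large.
For $n\geq2$, let $\nu(n)$ be the least exponent
in the prime factorization of $n$.
We prove that $\cO_{n+1}$ has an asymptotically abelian $\Z^N$-action
if $N<\nu(n)$, and has none if $N\geq2\nu(n)$ (Theorem \ref{Cuntz}).
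Thus $\cO_3$ has no such action of $\Z^2$,
while $\cO_{1025}$ has one of $\Z^9$ but none of $\Z^{20}$.
We also prove that a unital UCT Kirchberg algebra $A\not\cong\cO_2$
with finitely generated $K$-groups has such actions for all $N$
if and only if $[1]$ generates an infinite cyclic direct summand of $K_0(A)$.
In that case every countably infinite group will do (Theorem \ref{allN}).

Following A. Kishimoto \cite{K} for $N=1$
and T. Katsura and H. Matui \cite{KM} for $N=2$,
Matui \cite{M} proved that
the strongly outer $\Z^N$-actions on a UHF algebra of infinite type
form a single cocycle conjugacy class.
M. Izumi and Matui \cite{IM} obtained the same conclusion
for outer actions on $\cO_2$ and $\cO_\infty$.
In each of these cases the class contains a shift,
so that every action in it becomes asymptotically abelian
after a cocycle perturbation.
Classification up to cocycle conjugacy has since been extended
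to all countable amenable groups,
by J. Gabe and G. Szab\'o \cite{GS} for Kirchberg algebras
and by E. Gardella \cite{G} for stably finite classifiable algebras.
Asymptotic abelianness is not invariant under cocycle perturbation,
and these theorems do not say which classes contain such an action.
Our results show that on the remaining Cuntz algebras
no class does, once $N$ is large.

Both bounds have counterparts in homotopy theory.
The upper bound adapts the power operations of M. Atiyah \cite{A}.
Their use against torsion in $E_\infty$-rings is due to
A. Mathew, N. Naumann and J. Noel \cite{MNN},
and versions for $E_N$-rings appear in \cite{HL}.
The topological input is F. Cohen's work
on configuration spaces \cite{C,BLZ}.
The lower bound was suggested by a theorem of R. Burklund \cite{Bu},
which implies that $KU/p^{N+1}$ is an $E_N$-ring.
We do not use that theorem.
Our construction is geometric and is based on a triangulation of $\R^N$.
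The range $\nu(n)\leq N<2\nu(n)$ is left open.
In particular we do not know
whether $\cO_3$ has an asymptotically abelian automorphism,
although $\cO_3\otimes\cO_3$ has one (Proposition \ref{sharp}).

The paper is arranged in the following way.
Section 2 fixes notation and lists the results that we quote.
In Section 3 we bound $N$ in terms of the order of $[1]$
(Theorem \ref{bound}).
In Section 4 we replace an asymptotically abelian action
on a nuclear algebra by one on a Kirchberg algebra
with the same $K$-theory (Theorem \ref{simple}).
This is an analogue of \cite[Theorem 2.1]{Me}.
In Section 5 we construct an action of $\Z^N$
on a nuclear algebra with $K_0=\Z_{p^{N+1}}$ and $K_1=0$
(Theorem \ref{model}).
The main theorems are deduced in Section 6.

\section{Preliminaries}

Throughout, $\Gamma$ is a countably infinite group,
$\Z_n=\Z/n\Z$, and $\lvert x\rvert$ is the maximum norm of $x\in\R^N$.
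Tensor products are minimal unless indicated,
and $K_*(A)=K_0(A)\oplus K_1(A)$.
For a unital $C^*$-algebra $A$ and a countable set $S$,
we write $A^{\otimes S}$ for the tensor product of copies of $A$
indexed by $S$.
For $S'\subset S$ we regard $A^{\otimes S'}$
as a unital subalgebra of $A^{\otimes S}$.
The shift action on $A^{\otimes\Gamma}$ is denoted by $\sigma$.

\begin{df}
An action $\alpha:\Gamma\curvearrowright A$ is asymptotically abelian if
\[
\lim_{g\to\infty}\lVert[\alpha_g(a),b]\rVert=0
\qquad\text{for all }a,b\in A.
\]
\end{df}

It is enough to check this on a self-adjoint generating set,
and the convergence is then uniform on compact subsets of $A$.
The property passes to infinite subgroups,
to finite direct sums and to equivariant inductive limits.
Shifts are asymptotically abelian.

A Kirchberg algebra is
a separable, nuclear, simple, purely infinite $C^*$-algebra.
We use the K\"unneth theorem, the UCT and its permanence properties
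as in \cite{B}, together with the following facts.
\begin{enumerate}
\item[(K1)] Every separable nuclear $C^*$-algebra embeds in $\cO_2$.
A separable, nuclear, simple $C^*$-algebra is purely infinite
if and only if it absorbs $\cO_\infty$.
One has $\cO_2^{\otimes\Gamma}\cong\cO_2$ and
$\cO_\infty^{\otimes\Gamma}\cong\cO_\infty$ \cite{KP}.
Absorption of $\cO_\infty$ passes to inductive limits \cite{TW}.
\item[(K2)] For unital Kirchberg algebras $A$ and $B$,
every element of $KK(A,B)$ sending $[1]$ to $[1]$
is induced by a unital homomorphism.
Unital UCT Kirchberg algebras are classified by $(K_0,[1],K_1)$,
and every pair of countable abelian groups
with a distinguished element of $K_0$ occurs (Kirchberg; Phillips \cite{P}).
\item[(K3)] The invariant of $\cO_{n+1}$ is $(\Z_n,1,0)$,
and all its unital endomorphisms are homotopic.
There is an extension
$0\to\mathcal{K}\to\mathcal{T}\to\cO_{n+1}\to0$
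in which $\C\subset\mathcal{T}$ is a $KK$-equivalence
and $\mathcal{K}\subset\mathcal{T}$ induces multiplication by $-n$
\cite{Cu}.
\end{enumerate}

\section{An upper bound for $N$}

In this section we show that
torsion of the class $[1]$ limits the dimension
of an asymptotically abelian action (Theorem \ref{bound}).

\begin{lem}\label{divisible}
Suppose that a unital $C^*$-algebra $A$ has
an asymptotically abelian action $\alpha$ of $\Gamma$.
If $a,b\in\Z$ and $a[1]\in bK_0(A)$, then $aK_*(A)\subset bK_*(A)$.
\end{lem}
\begin{proof}
Take $g_j\to\infty$ in $\Gamma$.
The formula $x\otimes y\mapsto(x\alpha_{g_j}(y))_j$ defines
a homomorphism $A\otimes_{\max}A\to\ell^\infty(A)/c_0(A)$.
By lifting projections and unitaries, we obtain a biadditive map
\[
K_i(A)\times K_0(A)\to\textstyle\prod_jK_i(A)\big/\bigoplus_jK_i(A),
\qquad(z,u)\mapsto z\cdot u,
\]
for which $z\cdot[1]$ is the constant sequence $z$.
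If $a[1]=bu$, then the constant sequence $az$ equals $b(z\cdot u)$.
Hence $az\in bK_i(A)$.
\end{proof}

A rectangular matrix $w$ over $A$ is called unitary
if $w^*w$ and $ww^*$ are identity matrices.

\begin{lem}\label{witness}
Let $\alpha:\Z^N\curvearrowright A$ be an action on a unital $C^*$-algebra.
Suppose that $K_*(A)$ is finite and that $n[1]=0$, where $n\geq1$.
Then there are $k,L\geq1$ and a continuous map $w$
from $\R^N$ to the unitary $(k{+}n)\times k$ matrices over $A$ such that
\[
w(x+g)=\alpha_g(w(x))\qquad(x\in\R^N,\ g\in L\Z^N).
\]
\end{lem}
\begin{proof}
Let $M_L$ be the algebra of continuous $F:\R^N\to A$
with $F(x+g)=\alpha_g(F(x))$ for $g\in L\Z^N$.
It suffices to find $L$ such that $n[1]=0$ in $K_0(M_L)$.
Divide $\R^N$ into cubes with vertex set $L\Z^N$,
and let $I_L^r\subset M_L$ consist of the functions
vanishing on the $(r{-}1)$-skeleton.
Then $I_L^{N+1}=0$, and $I_L^r/I_L^{r+1}$ is the direct sum of
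the algebras $C_0((0,L)^S)\otimes A$,
where $S\subset\{1,\dots,N\}$ has $r$ elements.

Put $c=\lvert K_*(A)\rvert\cdot\lvert\Aut(K_*(A))\rvert$.
The inclusion $M_L\subset M_{cL}$ sends $I_L^r$ into $I_{cL}^r$.
On the $K$-theory of the summand indexed by $S$ it induces
\[
\prod_{i\in S}(1+a_i+\dots+a_i^{c-1}),
\]
where $a_i$ is the automorphism of $K_*(A)$ given by
the $i$-th generator of $L\Z^N$.
This is zero when $S\neq\emptyset$.
Therefore, for $r\geq1$, an element of $K_0(M_L)$ coming from $I_L^r$
is sent to an element coming from $I_{cL}^{r+1}$.
Since $M_1/I_1^1=A$, the class $n[1]$ comes from $I_1^1$.
It thus vanishes in $K_0(M_{c^N})$.
\end{proof}

For a prime $p$, let $F(\R^d,p)$ be
the space of $p$-tuples of distinct points of $\R^d$.
The group $\Z_p$ acts on it freely by cyclic permutation.

\begin{lem}\label{configuration}
Let $p$ be a prime and let $q\geq1$.
There are a finite complex $Y$, a principal $\Z_p$-bundle $E\to Y$
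and an equivariant map $E\to F(\R^{2q+1},p)$ such that
\[
p^{q-1}\rho\notin p^qK^0(Y),
\]
where $\rho$ is the class of the vector bundle
associated with the regular representation.
\end{lem}
\begin{proof}
Choose a homotopy equivalence
from a finite complex $Y$ to $F(\R^{2q+1},p)/\Z_p$,
and let $E$ be the induced covering.
We use the following description of $H^*(E;\Z)$
(see \cite{C} or \cite[Theorem 2.1]{BLZ}).
It is free abelian and lies in the degrees $2qj$ with $0\leq j\leq p-1$.
The group $H^{2qj}(E;\Z)$ is a direct sum of subgroups
indexed by the partitions of $\{1,\dots,p\}$ into $p-j$ blocks,
and $\Z_p$ permutes the subgroups as it permutes the partitions.

For $0<j<p-1$ these partitions are permuted freely,
so $H^a(\Z_p;H^{2qj}(E;\Z))=0$ for $a>0$.
Put $d=q(p-1)$.
In the spectral sequence of the covering $E\to Y$,
every term of odd total degree less than $2d$ is then zero.
It follows that $H^i(Y;\Z)=0$ for odd $i<2d$,
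and that $H^{2d}(\Z_p;\Z)\to H^{2d}(Y;\Z)$ is injective.

Let $\ell_1,\dots,\ell_{p-1}$ be the line bundles on $Y$
given by the nontrivial characters of $\Z_p$.
By the injectivity, $\prod_ic_1(\ell_i)^q\neq0$.
Up to sign, this class represents $\prod_i(1-\ell_i)^q$
in the Atiyah--Hirzebruch spectral sequence.
No differential can hit it,
because the odd cohomology vanishes below degree $2d$.
Comparing characters, we get
\begin{equation}\label{euler}
0\neq\prod_i(1-\ell_i)^q=(p-\rho)^q=p^{q-1}(p-\rho)
\qquad\text{in }K^0(Y).
\end{equation}

Suppose that $p^{q-1}\rho=p^qy$.
The group $K^0(E)$ is torsion free and $\rho$ pulls back to $p$,
so $y$ pulls back to $1$.
In particular $y$ has rank one and is invertible.
Since $\rho$ is the transfer of $1\in K^0(E)$,
the projection formula gives $\rho y=\rho$.
Hence $p^qy^2=p^qy$, and so $p^q=p^qy=p^{q-1}\rho$.
This contradicts \eqref{euler}.
\end{proof}

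\begin{thm}\label{bound}
Let $A$ be a unital $C^*$-algebra such that
$K_*(A)$ is finite and $[1]$ has order $n\geq2$.
If $A$ has an asymptotically abelian $\Z^N$-action, then $N<2\nu(n)$.
\end{thm}
\begin{proof}
Put $q=\nu(n)$ and choose a prime $p$ with $p^q\mid n$ and $p^{q+1}\nmid n$.
By restriction to a subgroup, it is enough to rule out $N=2q$.
Take $k$ and $w$ from Lemma \ref{witness} and put $l=k+n$.
The entries of $w(x)$ are translates of the elements of a compact set.
Hence the commutator of an entry of $w(x)$ with an entry of $w(y)$
tends to zero uniformly as $\lvert x-y\rvert\to\infty$.

Take $E\to Y$ from Lemma \ref{configuration}.
Write the image of a point of $E$ as $((x_1,t_1),\dots,(x_p,t_p))$
with $x_i\in\R^N$ and $t_i\in\R$.
By compactness there is $\delta>0$ such that, for $i\neq j$,
we always have $\lvert x_i-x_j\rvert\geq\delta$
or $\lvert t_i-t_j\rvert\geq\delta$.
The extra coordinate $t_i$ will determine the order of a product.

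Let $R>0$.
For a permutation $\pi$ of $\{1,\dots,p\}$,
let $W_\pi$ be the matrix valued function on $E$ whose entry at
$(a,b)\in\{1,\dots,l\}^p\times\{1,\dots,k\}^p$ is
\[
w(Rx_{\pi(1)})_{a_{\pi(1)}b_{\pi(1)}}\,
w(Rx_{\pi(2)})_{a_{\pi(2)}b_{\pi(2)}}\cdots
w(Rx_{\pi(p)})_{a_{\pi(p)}b_{\pi(p)}}.
\]
It is a product of $p$ unitaries, each acting on one tensor leg.
Thus it is a unitary
from $(\C^k)^{\otimes p}\otimes A$ to $(\C^l)^{\otimes p}\otimes A$.
The open sets
\[
U_\pi=\{t_{\pi(i)}<t_{\pi(j)}+\delta\text{ for all }i<j\}
\]
cover $E$.
If $\pi$ and $\pi'$ list $u$ and $v$ in opposite orders,
then on $U_\pi\cap U_{\pi'}$ we have $\lvert t_u-t_v\rvert<\delta$,
and hence $\lvert x_u-x_v\rvert\geq\delta$.
One can pass from $\pi$ to $\pi'$
by adjacent transpositions of such pairs only.
So, for large $R$,
we have $\lVert W_\pi-W_{\pi'}\rVert<1$ on every $U_\pi\cap U_{\pi'}$.
Choose a partition of unity $(h_\pi)$ subordinate to $(U_\pi)$
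which is permuted by $\Z_p$ in the same way as the cover.
Then $W=\sum_\pi h_\pi W_\pi$ is invertible at each point.
It is equivariant when $\Z_p$ acts on the tensor legs by cyclic permutation.

Let $V_k$ and $V_l$ be the vector bundles on $Y$ associated with
the representations $(\C^k)^{\otimes p}$ and $(\C^l)^{\otimes p}$.
We have shown that $V_k\otimes A\cong V_l\otimes A$
as modules over $C(Y)\otimes A$.
By the K\"unneth theorem,
\[
([V_l]-[V_k])\otimes[1]=0\qquad\text{in }K^0(Y)\otimes K_0(A).
\]
Lemma \ref{divisible} gives $nK_0(A)=0$,
so $[1]$ generates a direct summand of $K_0(A)$.
Therefore $[V_l]-[V_k]\in nK^0(Y)$.
Counting the orbits of $\Z_p$ on the standard bases, we find
\[
[V_l]-[V_k]=n+\frac{l^p-k^p-n}{p}\,\rho.
\]
Since $l\equiv k\pmod{p^q}$, we have $l^p\equiv k^p\pmod{p^{q+1}}$.
It follows that $(n/p)\rho\in p^qK^0(Y)$.
As $n/p^q$ is prime to $p$, this contradicts Lemma \ref{configuration}.
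\end{proof}

\section{Passing to Kirchberg algebras}

The aim of this section is Theorem \ref{simple},
which removes simplicity from the existence problem.

Let $\gamma:\Gamma\curvearrowright C$ be an asymptotically abelian action
on a nonzero, unital, separable, nuclear $C^*$-algebra satisfying the UCT.
Put $O=\cO_2^{\otimes\Gamma}$ and $H=C\otimes O$, and define
\begin{align*}
J&=\{F\in C([0,1],H)\mid F(0)\in C\otimes1,\ F(1)\in1\otimes O\},\\
P&=\{f\in C([0,1],H)\mid f(0)\in\C1\}.
\end{align*}
We write $\eta$ for $\gamma\otimes\sigma$
and for the pointwise actions on $J$ and $P$.
Evaluation at $0$ maps $J$ onto $C$,
and its kernel is an extension of $O$ by $C_0((0,1),H)$.
Hence $J$ satisfies the UCT and has the same $(K_0,[1],K_1)$ as $C$.

For a set $I$ and $i,i'\in I$,
let $\kappa_{i,i'}:H\to H^{\otimes I}$ be the homomorphism
that puts $C$ into the $i$-th copy of $H$ and $O$ into the $i'$-th copy.
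We call such a map a placement.
We view $J\otimes P$ as an algebra of functions $[0,1]^2\to H\otimes H$.

\begin{lem}\label{fold}
There is an equivariant unital homomorphism $\Phi:J\to J\otimes P$
with the following properties.
\begin{enumerate}
\item $\Phi$ is homotopic to $F\mapsto F\otimes1$.
\item $(\pi\otimes\id)\circ\Phi$ is injective
for every nonzero quotient map $\pi$ of $J$.
\item For each $(t,u)$ there are $s\in[0,1]$ and a placement $\kappa$
such that $\Phi(F)(t,u)=\kappa(F(s))$ for all $F$.
\end{enumerate}
\end{lem}
\begin{proof}
Choose continuous surjections $a,b:[0,1]\to[0,6]$
with $ab=0$ and $a(0)=b(0)=0$.
For $(t,u)\in[0,1]^2$ put
\[
y=t+a(u)t-b(u)(1-t),\qquad s=\operatorname{dist}(y,2\Z).
\]
Let $i=1$ if $-1<y<1$ and $i=2$ otherwise.
Let $i'=1$ if $0<y<2$ and $i'=2$ otherwise.
Define $\Phi(F)(t,u)=\kappa_{i,i'}(F(s))$.
The index $i$ changes only where $F(s)=F(1)\in1\otimes O$,
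and $i'$ changes only where $F(s)=F(0)\in C\otimes1$.
So $\Phi(F)$ is continuous.
At $t=0$ we have $y\leq0$ and $i'=2$.
At $t=1$ we have $y\geq1$ and $i=2$.
At $u=0$ the value is $F(t)\otimes1$.
Thus $\Phi(F)\in J\otimes P$.
Equivariance and (3) are clear,
and replacing $u$ by $\lambda u$ for $0\leq\lambda\leq1$ gives (1).

For (2) we may assume that $\pi$ is an irreducible representation.
It then factors through evaluation at some $t$.
As $u$ varies, $y$ covers $[2,3]$ if $t\geq1/2$,
and covers $[-2,-1]$ if $t\leq1/2$.
On these intervals $\Phi(F)(t,u)=1\otimes F(s)$,
and $s$ takes every value in $[0,1]$.
This proves (2).
\end{proof}

We view $P^{\otimes\Gamma}$ as an algebra of functions
$[0,1]^\Gamma\to H^{\otimes\Gamma}$,
and equip it with the action
$\tilde\eta_g=\sigma_g\circ\eta_g^{\otimes\Gamma}$.
For $x\in H$, we write $x_{(g)}$ for $x$ put in the $g$-th tensor factor.

\begin{lem}\label{spread}
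There are injective unital homomorphisms
$\Theta_R:P\to P^{\otimes\Gamma}$, $R>0$, such that
\[
\lim_{R\to\infty}
\lVert\tilde\eta_h(\Theta_R(f))-\Theta_R(\eta_h(f))\rVert=0
\qquad(f\in P,\ h\in\Gamma),
\]
and such that at each point of $[0,1]^\Gamma$
the map $\Theta_R$ has the form $f\mapsto f(u)_{(g)}$.
\end{lem}
\begin{proof}
Fix a proper left invariant metric $d$ on $\Gamma$.
For $(u_g)_g\in[0,1]^\Gamma$ and $h\in\Gamma$, set
\[
a^h_g=u_g\max\{1-d(g,h)/R,\,0\},\qquad
b^h_g=\max\Bigl\{a^h_g-\max_{g'\neq g}a^h_{g'},\,0\Bigr\}.
\]
For fixed $h$, at most one $b^h_g$ is nonzero, and $b^h_g\leq u_g$.
Hence
\[
\Theta^h_R(f)((u_g)_g)=f(0)+\sum_g\bigl(f(b^h_g)-f(0)\bigr)_{(g)}
\]
defines a unital homomorphism into $P^{\otimes\Gamma}$.
Put $\Theta_R=\Theta_R^e$.
It is injective, as one sees by taking $u_g=0$ for $g\neq e$.
We have $\tilde\eta_h\circ\Theta^e_R=\Theta^h_R\circ\eta_h$
and $\lvert b^h_g-b^e_g\rvert\leq2d(h,e)/R$.
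The limit now follows from the uniform continuity of $\eta_h(f)$.
\end{proof}

\begin{thm}\label{simple}
Suppose that a nonzero, unital, separable, nuclear $C^*$-algebra $C$
satisfies the UCT and has an asymptotically abelian action of $\Gamma$.
Then the unital UCT Kirchberg algebra with the same $(K_0,[1],K_1)$
also has an asymptotically abelian action of $\Gamma$.
\end{thm}
\begin{proof}
By (K1), $C_0((0,1],H)$ embeds in $\cO_2$,
and hence in a proper corner of $\cO_\infty$.
So $P$ embeds unitally in $\cO_\infty$.
The automorphism $\bigotimes_g\eta_g^{-1}$ of $P^{\otimes\Gamma}$
conjugates $\tilde\eta$ to the shift.
We may therefore regard $(P^{\otimes\Gamma},\tilde\eta)$
as an invariant unital subalgebra of $(D,\sigma)$,
where $D=\cO_\infty^{\otimes\Gamma}$.

Put $A_j=J\otimes D^{\otimes j}$ and $\beta^j=\eta\otimes\sigma^{\otimes j}$.
Given $R_j>0$, define $\phi_j:A_j\to A_{j+1}$ by applying
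$(\id\otimes\Theta_{R_j})\circ\Phi:J\to J\otimes D$ to the factor $J$.
The new copy of $D$ is put last.
Let $A$ be the inductive limit, with canonical maps $\iota_j:A_j\to A$.

Every ideal of $A_{j+1}$ is of the form $I\otimes D^{\otimes(j+1)}$.
By Lemma \ref{fold} (2) and the injectivity of $\Theta_{R_j}$,
the map $\phi_j$ sends nonzero elements to full elements.
So $A$ is simple.
It is nuclear, absorbs $\cO_\infty$ and satisfies the UCT.
By Lemma \ref{fold} (1),
each $\phi_j$ induces an isomorphism on $K$-theory.
Thus $A$ is the required Kirchberg algebra for any choice of the $R_j$.

Let $\Gamma_j\ni e$ be finite sets increasing to $\Gamma$.
By Lemma \ref{spread} we can choose
finite sets $\cF_j\subset A_j$ and numbers $R_j$ inductively so that,
with $\cF'_j=\bigcup_{h\in\Gamma_j}\beta^j_h(\cF_j)$,
\[
\phi_j(\cF'_j)\subset\cF_{j+1},\qquad
\lVert\beta^{j+1}_g(\phi_j(a))-\phi_j(\beta^j_g(a))\rVert<2^{-j}
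\quad(a\in\cF'_j,\ g\in\Gamma_j).
\]
We also arrange that, for each $i$,
a dense set of elements of $A_i$ is eventually mapped into the sets $\cF_j$.
For $a\in A_i$, write $a_j$ for its image in $A_j$.
Then
\[
\alpha_g(\iota_i(a))=\lim_{j\to\infty}\iota_j(\beta^j_g(a_j))
\]
exists and defines a unital endomorphism of $A$.
For $b\in\cF'_j$ and $g\in\Gamma_j$ we have
$\lVert\alpha_g(\iota_j(b))-\iota_j(\beta^j_g(b))\rVert\leq2^{1-j}$.
Taking $b=\beta_h^j(a_j)$ and letting $j\to\infty$,
we get $\alpha_g\alpha_h=\alpha_{gh}$.
So $\alpha$ is an action.

It remains to check asymptotic abelianness on $\iota_i(A_i)$.
The images in $A_j$ of the factors $J$ and $D^{\otimes i}$ of $A_i$
lie in complementary $\beta^j$-invariant tensor factors,
and $\beta^j$ acts on $D^{\otimes i}$ by shifts.
Hence we need only consider $F,F'\in J\subset A_i$.
Their images lie in $J\otimes(P^{\otimes\Gamma})^{\otimes(j-i)}$,
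which is an algebra of functions with values in a tensor power of $H$.
By Lemmas \ref{fold} (3) and \ref{spread} and induction on $j$,
every value of $\beta^j_g(F_j)$ has the form $\kappa(\eta_g(F(s)))$
for a placement $\kappa$.
Consequently
\begin{equation}\label{placements}
\lVert[\beta^j_g(F_j),F'_j]\rVert\leq
\sup_{s,s',\kappa,\kappa'}
\lVert[\kappa(\eta_g(F(s))),\kappa'(F'(s'))]\rVert.
\end{equation}
For contractions $c,c'\in C$ and $o,o'\in O$ and any two placements,
\[
\lVert[\kappa(\eta_g(c\otimes o)),\kappa'(c'\otimes o')]\rVert
\leq\lVert[\gamma_g(c),c']\rVert+\lVert[\sigma_g(o),o']\rVert.
\]
Since $F$ and $F'$ have compact ranges,
the right side of \eqref{placements} tends to zero as $g\to\infty$.
It does not depend on $j$, and so $\alpha$ is asymptotically abelian.
\end{proof}

\section{Actions with torsion unit}

We fix a prime $p$ and $N\geq1$, and put $B=\cO_{p+1}$.
In this section we construct an asymptotically abelian $\Z^N$-action
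on an algebra with the $K$-theory of $\cO_{p^{N+1}+1}$
(Theorem \ref{model}).
We start from the mapping torus of the shift on $B^{\otimes\Z^N}$,
whose $K$-theory is much too large,
and remove the excess by repeatedly merging lattice sites.

Let $K$ be the triangulation of $\R^N$
cut out by the hyperplanes $x_i\in\Z$ and $x_i-x_j\in\Z$.
We identify a simplex with its set of vertices.
The simplices are the chains $v_0<\dots<v_k\leq v_0+(1,\dots,1)$
in $\Z^N$, for the coordinatewise order.
Thus every simplex is a face of an $N$-simplex with the same least vertex.
The dilation of a simplex by a positive integer is a union of simplices.
The barycentric coordinate $t_c:\R^N\to[0,1]$ of a vertex $c$
is Lipschitz with constant $2$.
We call $s(x)=\{c\mid t_c(x)>0\}$ the carrier of $x$.

Let $C_*$ be the complex of simplicial chains of $K$
with coefficients in $\Z_p$, taken modulo translation by $\Z^N$.
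It is finite dimensional and computes $H_*(\T^N;\Z_p)$.

\begin{lem}\label{merge}
There are an integer $L\geq3$ divisible by $p$
and a map $f:\Z^N\to\Z^N$ with the following properties.
\begin{enumerate}
\item $f(v+Lg)=f(v)+g$ for all $v,g\in\Z^N$.
\item If $v\in\Z^N$, $x\in\R^N$ and $\lvert v-Lx\rvert\leq2$,
then $f(v)\in s(x)$.
In particular $f$ is simplicial.
\item The chain map $T_f:C_*\to C_*$ given by
\[
T_f[\tau]=\sum_{g\in\Z^N/L\Z^N}[f_\#(\tau+g)]
\]
is zero on $C_k$ for $k<N$, and has rank at most one on $C_N$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $L$ be a large multiple of $p$ and put $\varepsilon=1/(2N+2)$.
Any $f$ with $t_{f(v)}(v/L)\geq\varepsilon$ for all $v$ satisfies (2),
provided that $4/L<\varepsilon$.
For an $N$-simplex $\Delta$, let $a_\Delta$ be its least vertex and put
\[
D_\Delta=\{v\in\Z^N\mid t_c(v/L)\geq\varepsilon\text{ for all }c\in\Delta\}.
\]
These sets are disjoint,
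and each contains a lattice cube whose side tends to infinity with $L$.
Define $f_0=a_\Delta$ on $D_\Delta$.
Elsewhere let $f_0(v)$ be a vertex $c$ maximizing $t_c(v/L)$,
chosen so that (1) holds.
Conditions (1) and (2) survive
if we change $f_0$ on $D_\Delta$ to arbitrary vertices of $\Delta$,
as long as we do so periodically.

The map $T_{f_0}$ is the transfer to $\R^N/L\Z^N$,
followed by a map homotopic to $x\mapsto x/L$.
It therefore induces multiplication by $L^{N-k}$ on $H_k$,
which is zero for $k<N$.
Since $\Z_p$ is a field,
there is a linear map $h:C_*\to C_{*+1}$ such that
$T_{f_0}+\partial h+h\partial$ vanishes in all degrees less than $N$.
We realize this homotopy by changing $f_0$.

By a pattern we mean an $N$-simplex $\Delta$, a simplex $\tau$
and a map $c:\tau\to\Delta$ of vertex sets.
Write $a_\Delta*y$ for the cone with apex $a_\Delta$
on a chain $y$ in $\Delta$, degenerate simplices being zero.
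For an oriented $k$-simplex $\theta$ and a $(k{+}1)$-chain $y$,
let $e(\theta,y):C_*\to C_{*+1}$ send $[\theta]$ to $[y]$
and the classes of all other simplices to zero.
To a pattern we attach
\[
h_{\Delta,\tau,c}
=\sum_{\emptyset\neq\theta\subset\tau}e(\theta,a_\Delta*c_\#\theta).
\]
By induction on $\dim\tau$,
the span of these maps contains every $e(\tau,a_\Delta*c_\#\tau)$.
For a given $k$-simplex $\tau$,
every $(k{+}1)$-simplex equals $\pm a_\Delta*c_\#\tau$
for some $\Delta$ and $c$, by the choice of $a_\Delta$.
Hence the $h_{\Delta,\tau,c}$ span the space
of all linear maps $C_*\to C_{*+1}$.
This space is finite and independent of $L$.
So $h$ is a sum of maps $h_{\Delta,\tau,c}$,
and the number of terms is bounded independently of $L$.

We insert these patterns one at a time.
Let $f$ be the map obtained so far.
Translate $\tau$ by an element of $\Z^N$ so that
all vertices within distance one of $\tau$ lie in $D_\Delta$
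and are sent to $a_\Delta$ by $f$.
For large $L$ there is room to do this for all the patterns.
Let $f'$ equal $c$ on $\tau$, extended by (1), and equal $f$ elsewhere.
Define $\tilde h(\theta)=a_\Delta*c_\#\theta$ on the faces $\theta$ of $\tau$,
extend this by (1) to their $L\Z^N$-translates,
and let $\tilde h$ be zero on all other simplices.
If a simplex meets $\tau$,
then $\tilde h(\theta)=a_\Delta*f'_\#\theta$ for each of its faces $\theta$,
and $f$ is constant on it with value $a_\Delta$.
The boundary formula for a cone then gives
\[
f'_\#-f_\#=\partial\tilde h+\tilde h\partial
\]
on that simplex.
On a simplex that meets no $L\Z^N$-translate of $\tau$, both sides are zero.
Thus
$T_{f'}-T_f=\partial h_{\Delta,\tau,c}+h_{\Delta,\tau,c}\partial$.

After all the insertions, $T_f$ vanishes in degrees less than $N$.
In degree $N$ we get $\partial T_f=T_f\partial=0$.
So $T_f(C_N)$ lies in the one dimensional space of $N$-cycles.
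\end{proof}

Fix $L$ and $f$ as in the lemma.
By the K\"unneth theorem, $K_0(B\otimes B)=\Z_p$ is generated by $[1]$.
So the UCT and (K2) give a unital homomorphism $B\otimes B\to B$.
Iterating it, we obtain a unital homomorphism
$B^{\otimes f^{-1}(0)}\to B$;
note that $f^{-1}(0)$ is finite.
The tensor product of its translates is a unital endomorphism
$\mu$ of $B^{\otimes\Z^N}$ with
\[
\mu(B^{\otimes S})\subset B^{\otimes f(S)},\qquad
\mu\circ\sigma_{Lg}=\sigma_g\circ\mu.
\]
Define
\[
M=\{F\in C(\R^N,B^{\otimes\Z^N})\mid
F(x+g)=\sigma_g(F(x))\text{ for all }g\in\Z^N\},
\]
and define $\psi:M\to M$ by $\psi(F)(x)=\mu(F(Lx))$.
Let $C$ be the limit of the stationary inductive system $(M,\psi)$.
We also need the subalgebra
\[
Q=\{F\in M\mid F(x)\in B^{\otimes s(x)}\text{ for all }x\}.
\]

\begin{lem}\label{local}
The algebra $C$ has an asymptotically abelian $\Z^N$-action.
Moreover $\psi(Q)\subset Q$, and $C$ is the limit of $(Q,\psi)$.
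\end{lem}
\begin{proof}
Let $M_r$ consist of those $F\in M$ for which
each $F(x)$ is supported on the sites $v$ with $\lvert v-x\rvert<r$.
A partition of unity shows that $\bigcup_rM_r$ is dense in $M$.
If $F,F'\in M_r$ and $\lvert t\rvert\geq2r$,
then $F(\,\cdot+t)$ commutes with $F'$.
Let $g\in\Z^N$ act on the $j$-th copy of $M$
by translation through $g/L^j$.
These actions are asymptotically abelian and are intertwined by $\psi$.
This proves the first assertion.

Lemma \ref{merge} (2) gives $\psi(M_2)\subset Q\subset M_2$.
It also gives $\lvert f(v)-v/L\rvert\leq1$,
so $\psi(M_r)\subset M_{1+r/L}$.
As $L\geq3$, every $M_r$ is mapped into $Q$ by some power of $\psi$.
\end{proof}

Let $Q_k\subset Q$ be the ideal of functions
vanishing on the $(k{-}1)$-skeleton of $K$.
Then $Q_0=Q$, $Q_{N+1}=0$ and
\begin{equation}\label{cells}
Q_k/Q_{k+1}\cong\bigoplus_\theta C_0(\R^k)\otimes B^{\otimes\theta},
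\end{equation}
where $\theta$ runs over the $k$-simplices modulo $\Z^N$.
In particular $Q$ and $C$ are nuclear and satisfy the UCT.

\begin{lem}\label{order}
We have $p^{N+1}K_*(C)=0$, and $[1]\in K_0(C)$ has order $p^{N+1}$.
\end{lem}
\begin{proof}
The $K$-groups of each algebra in \eqref{cells} are annihilated by $p$,
which gives the first claim.
Restriction to a closed $N$-simplex $\Delta$ maps $Q$ unitally into
\[
Q_\Delta=\{F\in C(\Delta,B^{\otimes\Delta})\mid F(x)\in B^{\otimes s(x)}\}.
\]
For the second claim it suffices to show that
$[1]$ has order $p^{N+1}$ in $K_0(Q_\Delta)$.

For a unital algebra $D$, put
$Z(D)=\{F\in C_0([0,\infty),D)\mid F(0)\in\C1\}$.
Evaluation at $0$ maps $K_0(Z(D))$ onto $\{k\in\Z\mid k[1_D]=0\}$.
For $D=B$ it identifies $K_0(Z(B))$ with $p\Z$, and $K_1(Z(B))=0$.
The algebra $Z(B)^{\otimes\Delta}$ consists of the $C_0$-functions
on the orthant $[0,\infty)^{N+1}$ whose value at $(r_c)_{c\in\Delta}$
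lies in $B^{\otimes\{c\mid r_c>0\}}$.
Writing the orthant as the cone on $\Delta$,
we get $Z(B)^{\otimes\Delta}\cong Z(Q_\Delta)$.
By the K\"unneth theorem,
evaluation at $0$ has image $p^{N+1}\Z$, as required.
\end{proof}

Put $\Kp(D)=K_*(D\otimes\cO_{p+1})$.
This is $K$-theory with coefficients in $\Z_p$.
It takes values in vector spaces over $\Z_p$, and $\Kp(\C)=\Z_p$.
For a finite set $S$, let $\Kp_j(S)\subset\Kp(B^{\otimes S})$ be
the sum of the images of $\Kp(B^{\otimes\tau})$
over all $\tau\subset S$ with at most $j$ elements.
We put $\Kp_{-1}(S)=0$.

\begin{lem}\label{weight}
There are isomorphisms $\Kp_j(S)/\Kp_{j-1}(S)\cong\Lambda^j(\Z_p^S)$
compatible with injections of finite sets.
For $S\subset\Z^N$, the map $\mu$ sends $\Kp_j(S)$ into $\Kp_j(f(S))$
and induces $\Lambda^j(f)$ on the quotients.
\end{lem}
\begin{proof}
By (K3), for each $D$ there is an exact sequence
\[
0\to\Kp(D)\to\Kp(D\otimes B)\to\Kp(D)\to0,
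\]
whose second map is the product with an element of $KK^1(B,\C)$.
So $\Kp(B^{\otimes S})$ has dimension $2^{\lvert S\rvert}$,
and for $s\in S$ we have a surjection
$\partial_s:\Kp(B^{\otimes S})\to\Kp(B^{\otimes(S\setminus\{s\})})$.
These maps anticommute, because they are given by odd elements.
Also $\partial_s$ vanishes on the image of $\Kp(B^{\otimes\tau})$
when $s\notin\tau$.

For an ordered subset $\tau=(s_1,\dots,s_j)$, choose
$\varepsilon_\tau\in\Kp(B^{\otimes\tau})$ with
$\partial_{s_j}\cdots\partial_{s_1}\varepsilon_\tau=1$.
Taking one ordering of each subset,
we obtain linearly independent elements of $\Kp(B^{\otimes S})$.
Indeed, given a relation, apply $\partial_{s_j}\cdots\partial_{s_1}$
for a maximal subset occurring in it.
By counting dimensions, they form a basis,
and those with $\lvert\tau\rvert\leq j$ form a basis of $\Kp_j(S)$.
Modulo $\Kp_{j-1}(S)$, the element $\varepsilon_\tau$
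is independent of the choice and alternating in the ordering.
We send it to $s_1\wedge\dots\wedge s_j$.

If $f$ is not injective on $\tau$,
then $\mu_*\varepsilon_\tau\in\Kp_{j-1}(f(S))$.
If it is injective, then $\mu$ restricts on $B^{\otimes\tau}$ to
a tensor product of unital endomorphisms of $B$,
followed by the relabelling $f$.
By (K3) this is homotopic to the relabelling itself.
\end{proof}

\begin{lem}\label{dimension}
The dimension of $\Kp(C)$ is at most two.
\end{lem}
\begin{proof}
The ideals $Q_k$ give a spectral sequence converging to $\Kp(Q)$.
By \eqref{cells}, its $E_1$-term is the complex $\mathcal{E}$ of
translation invariant cochains $\xi$ on $K$
with $\xi(\theta)\in\Kp(B^{\otimes\theta})$,
and $d_1$ is the simplicial coboundary.
Dilation by $L$ maps each skeleton into itself, so $\psi(Q_k)\subset Q_k$.
The induced map on $\mathcal{E}$ is
\begin{equation}\label{cochain}
(\psi_*\xi)(\theta')=\sum_\theta\mu_*(\xi(\theta)),
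\end{equation}
where $\theta$ runs over the simplices in $L\theta'$
of the same dimension as $\theta'$, oriented like $\theta'$.
Inductive limits are exact and the filtration is finite.
Hence $\dim\Kp(C)\leq\dim\varinjlim H^*(\mathcal{E})$.

Filter $\mathcal{E}$ by means of the subspaces $\Kp_j(\theta)$,
and let $\mathcal{E}_j$, $0\leq j\leq N+1$, be the successive quotients.
By Lemma \ref{weight}, this filtration is preserved by $\psi_*$.
It is enough to show that
$\sum_j\dim\varinjlim H^*(\mathcal{E}_j)\leq2$.

We have $H^*(\mathcal{E}_0)=H^*(\T^N;\Z_p)$,
and $\psi_*$ is the pullback along $x\mapsto Lx$.
This is multiplication by $L^k$ on $H^k$,
so the limit has dimension one.

Let $j\geq1$.
The coefficient group of $\mathcal{E}_j$ at $\theta$ is
the group of $(j{-}1)$-chains of $\theta$, on which $\mu$ acts as $f_\#$.
Thus $\mathcal{E}_j$ is a direct sum
over the $(j{-}1)$-simplices $\tau$ modulo $\Z^N$.
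The summand for $\tau$ is the complex of cochains
on the simplices containing $\tau$.
It computes the compactly supported cohomology of the open star of $\tau$,
which is an open $N$-cell.
So $H^*(\mathcal{E}_j)$ lies in degree $N$, and
\[
H^N(\mathcal{E}_j)\cong C_{j-1},\qquad
\xi\mapsto\sum_\Delta[\xi(\Delta)].
\]
Here $\Delta$ runs over the positively oriented $N$-simplices modulo $\Z^N$.
Summing \eqref{cochain} over these simplices gives
a sum over the $N$-simplices modulo $L\Z^N$.
Therefore $\psi_*$ corresponds to $T_f$ under this isomorphism.
By Lemma \ref{merge} (3), the limit is zero for $1\leq j\leq N$,
and has dimension at most one for $j=N+1$.
\end{proof}

\begin{thm}\label{model}
For every prime $p$ and every $N\geq1$, there is
a unital, separable, nuclear $C^*$-algebra $C$ satisfying the UCT
which has an asymptotically abelian $\Z^N$-action and for which
\[
(K_0(C),[1],K_1(C))\cong(\Z_{p^{N+1}},1,0).
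\]
\end{thm}
\begin{proof}
Let $C$ be the algebra constructed above.
By Lemma \ref{order}, $K_*(C)$ is a $p$-group of bounded exponent,
and so it is a direct sum of cyclic groups.
By the K\"unneth theorem,
each nonzero cyclic summand contributes two to $\dim\Kp(C)$.
Lemma \ref{dimension} shows that $K_*(C)$ is cyclic.
By Lemma \ref{order} again, it is generated by $[1]$ and has order $p^{N+1}$.
\end{proof}

\section{Actions on Cuntz algebras and other Kirchberg algebras}

We now combine the three preceding sections.
Our main result is the next theorem.

\begin{thm}\label{Cuntz}
Let $n\geq2$ and $N\geq1$.
\begin{enumerate}
\item If $N<\nu(n)$, then
$\cO_{n+1}$ has an asymptotically abelian $\Z^N$-action.
\item If $N\geq2\nu(n)$, then
$\cO_{n+1}$ has no asymptotically abelian $\Z^N$-action.
\end{enumerate}
\end{thm}
\begin{proof}
Part (2) is a case of Theorem \ref{bound}.
For (1), write $n=\prod_pp^{q_p}$, so that $q_p-1\geq N$ for each $p\mid n$.
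Theorem \ref{model} gives an algebra $C_p$
with invariant $(\Z_{p^{q_p}},1,0)$
and an asymptotically abelian action of $\Z^{q_p-1}$.
Restrict these actions to $\Z^N$.
The direct sum of the $C_p$ has invariant $(\Z_n,1,0)$,
and Theorem \ref{simple} applies to it.
\end{proof}

\begin{thm}\label{allN}
For a unital UCT Kirchberg algebra $A$ with finitely generated $K$-groups,
the following conditions are equivalent.
\begin{enumerate}
\item $A$ has an asymptotically abelian $\Z^N$-action for every $N$.
\item $A$ has an asymptotically abelian action
of every countably infinite group.
\item Either $A\cong\cO_2$,
or some homomorphism $K_0(A)\to\Z$ sends $[1]$ to $1$.
\end{enumerate}
\end{thm}
\begin{proof}
Clearly (2) implies (1).
Assume (1), and suppose first that $[1]$ has finite order $n$.
By Lemma \ref{divisible} we have $nK_*(A)=0$, so $K_*(A)$ is finite.
Theorem \ref{bound} forces $n=1$.
Then $K_*(A)=0$ and $A\cong\cO_2$.
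Suppose next that $[1]$ has infinite order.
Modulo torsion, it is $d$ times a primitive element for some $d\geq1$.
If $t\geq1$ annihilates the torsion subgroup, then $t[1]\in tdK_0(A)$.
Lemma \ref{divisible} gives $tK_0(A)\subset tdK_0(A)$, whence $d=1$.
So (3) holds.

Assume (3).
For $\cO_2\cong\cO_2^{\otimes\Gamma}$ we take the shift.
Otherwise $K_0(A)=\Z[1]\oplus G$ for a finitely generated group $G$.
Let $X$ be a finite wedge of spheres and Moore spaces
with $\tilde K^0(X)\cong G$ and $K^1(X)\cong K_1(A)$.
The trivial action of $\Gamma$ on $C(X)$ is asymptotically abelian,
and Theorem \ref{simple} gives (2).
\end{proof}

Finally we show that the bound in Theorem \ref{bound}
is attained when $\nu(n)=1$.
The construction imitates
the homoclinic algebra of a shift of finite type.

\begin{prop}\label{sharp}
For every $n\geq2$, the algebra $\cO_{n+1}\otimes\cO_{n+1}$
has an asymptotically abelian $\Z$-action.
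If $\nu(n)=1$, it has no asymptotically abelian $\Z^2$-action.
\end{prop}
\begin{proof}
The invariant of $\cO_{n+1}\otimes\cO_{n+1}$ is $(\Z_n,1,\Z_n)$,
so the second assertion follows from Theorem \ref{bound}.

Put $B=\cO_{n+1}$.
Let $B'$ and $V$ be the unital UCT Kirchberg algebras
with invariants $(0,0,\Z_n)$ and $(\Z,0,0)$.
Then $V$ is $KK$-equivalent to $\C$,
and $B'$ is a Spanier--Whitehead dual of $B$ \cite{KS}.
This means that there are an evaluation class in $KK(B'\otimes B,\C)$
and a coevaluation class in $K_0(B\otimes B')$
whose two products over a single factor are the identities of $B$ and $B'$.
The coevaluation generates $K_0(B\otimes B')\cong KK(B,B)=\Z_n$,
and $K_1(B\otimes B')=\Z_n$.
By (K2) we realize the evaluation
by a unital embedding $B'\otimes B\subset V$.
We realize the coevaluation by a nonzero projection $e\in B\otimes B'$.

Let $B'_j\otimes B_j\subset V_j$ be the copy of this inclusion
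in the $j$-th factor of $V^{\otimes\Z}$.
The copies $e_j\in B_j\otimes B'_{j+1}$ of $e$ commute with each other.
For $a<b$, let $C_{a,b}$ be the corner of the simple algebra
\[
B_a\otimes V_{a+1}\otimes\dots\otimes V_{b-1}\otimes B'_b
\]
defined by the nonzero projection $e_ae_{a+1}\cdots e_{b-1}$.
Multiplication by $e_{a-1}$ and by $e_b$ gives
commuting unital embeddings of $C_{a,b}$ into $C_{a-1,b}$ and $C_{a,b+1}$.
They are $KK$-equivalences, by the duality identities.
The inductive limit therefore has the same invariant as $C_{0,1}$,
namely $(\Z_n,1,\Z_n)$.
The shift acts on the limit,
and the images of $C_{a,b}$ and $C_{c,d}$ commute when $b<c$.
Theorem \ref{simple} completes the proof.
\end{proof}

\end{document}
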